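# Counting unlabelled cubic graphs in polynomial time, layer by layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unlabelled graphs are classically counted by a sum over the cycle types of permutations, which has exp(Θ(√n)) terms for n vertices. Wilf conjectured that no polynomial algorithm counts all unlabelled graphs. Pak conjectured that one does exist for k-regular graphs when k is fixed, the first open case being k = 3. In this paper we settle that case. Our algorithm computes the numbers of unlabelled cubic graphs with up to n vertices in Õ(n³) bit operations. Polynomial time also suffices for every degree sequence of maximum degree 3, with or without connectivity. The method is the one introduced by Clément and Genitrini for binary decision diagrams: an inclusion-exclusion argument frees the half-edges from their constraints, and each layer then acts as a linear map on polynomials. Our layers are given by the orbit lengths of an automorphism. A second choice of layers counts all unlabelled graphs in time exp(o(√n)).

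**Keywords:** cubic graph, unlabelled enumeration, Pólya theory, polynomial-time counting.

## 1 Introduction

Counting cubic graphs up to isomorphism is one of the oldest problems of graphical enumeration: de Vries had treated up to ten vertices by 1891 (see [4]). Pólya theory later supplied exact formulas for this family and many others [8]. These formulas are sums over integer partitions, so evaluating them term by term takes superpolynomial time.

Wilf [16] proposed to judge a formula by the cost of evaluating it, and conjectured that the number of unlabelled graphs on n vertices cannot be computed in time polynomial in n. In his survey for the 2018 ICM, Pak [11, §1.3] made the opposite conjecture for regular graphs, motivated by the polynomial isomorphism test for bounded degree [9].

**Conjecture (Pak).** *For each fixed k, the number of unlabelled k-regular graphs with n vertices can be computed in time polynomial in n.*

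Pak notes that the cases k ≤ 2 are elementary and singles out k = 3.

**Related work.** Labelled k-regular graphs can be counted in polynomial time, because their numbers satisfy a linear recurrence with polynomial coefficients (Gessel [6]; see also [4]).

In the unlabelled case, Read's superposition theorem [13] expresses such counts as scalar products of cycle indices. Robinson [14] and Robinson and Wormald [15] counted cubic graphs with cycle index sums, and Cheng and Xu [3] recently treated quartic graphs. The closest complexity result we know is the preprint [17], which counts connected unlabelled graphs under degree constraints in quasipolynomial time. To reach polynomial time, it is not enough to restrict the cycle lengths: there are already exp(Θ(log² n)) partitions of n into powers of 2 [10].

Our approach comes from Clément and Genitrini [5], who count reduced ordered binary decision diagrams. They cut a diagram between two layers and record the number m of dangling half-edges as a monomial Xᵐ. Inclusion-exclusion removes the distinctness constraints on these half-edges, and each layer becomes a linear map on polynomials.

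Two other ingredients have precedents. Lemma 3 and Proposition 4 below are a version of Read's theorem for simple graphs, written in the Gaussian form used by Getzler and Kapranov [7]. Billey, Konvalinka and Matsen [1] evaluate a sum over binary partitions one power of 2 at a time when counting tanglegrams.

**Main results.** We write Õ for a bound up to a factor polynomial in log n.

- Pak's conjecture holds for k = 3, with Õ(n³) bit operations (Theorem 9). To our knowledge, no polynomial algorithm was known.
- Unlabelled graphs of maximum degree at most k can be counted by degree sequence in time exp(O_k(log^κ n)), where κ is the number of primes less than k (Theorem 10). This is polynomial for k = 3, and n^{O(log n)} for k = 4 and k = 5.
- All unlabelled graphs on n vertices can be counted in time
$$\exp\Big(\sqrt n\;e^{-(1/2-o(1))\sqrt{\log n\,\log\log n}}\Big)$$
(Theorem 13). We know of no earlier bound of the form exp(o(√n)).

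We do not settle Pak's conjecture for k ≥ 4, nor Wilf's conjecture.

**Organization of the paper.** Section 2 describes the layers and frees the half-edges. Section 3 states and proves the formula for cubic graphs. Section 4 turns it into an algorithm, then treats larger degrees and unrestricted graphs.

## 2 Preliminaries

Graphs are finite and simple, and need not be connected. An *unlabelled graph* is an isomorphism class of graphs. We let cₙ be the number of unlabelled cubic graphs on n vertices, with c₀ = 1. We put εᵢ = 1 for even i and εᵢ = 0 for odd i.

### 2.1 Graphs fixed by a permutation

Let λ be a partition of size |λ| with m_ℓ parts equal to ℓ, and put $z_\lambda=\prod_\ell \ell^{m_\ell}m_\ell!$. By Burnside's lemma, a family closed under isomorphism contains

$$\sum_{|\lambda|=n}\frac{\operatorname{fix}(\lambda)}{z_\lambda}\tag{1}$$

unlabelled graphs on n vertices. Here fix(λ) counts the graphs of the family on {1,…,n} that are fixed by a given permutation σ of cycle type λ.

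Let the cycles of σ have lengths ℓ₁,…,ℓ_N. In a fixed graph, all vertices of the a-th cycle have the same degree d_a. Let F_λ be the sum of $\prod_a u_a^{d_a}$ over all fixed graphs.

A fixed graph is any union of orbits of vertex pairs, and these orbits are as follows.

- Between cycles a ≠ b there are gcd(ℓ_a,ℓ_b) orbits, each of length L_{ab} = lcm(ℓ_a,ℓ_b). Each adds L_{ab}/ℓ_a to d_a and L_{ab}/ℓ_b to d_b.
- Inside a cycle of length ℓ there are ⌊(ℓ−1)/2⌋ orbits that add 2 to the degree, and ε_ℓ orbits that add 1.

Therefore

$$F_\lambda=\prod_{a<b}\Big(1+u_a^{L_{ab}/\ell_a}u_b^{L_{ab}/\ell_b}\Big)^{\gcd(\ell_a,\ell_b)}\prod_a(1+u_a^2)^{\lfloor(\ell_a-1)/2\rfloor}(1+u_a)^{\varepsilon_{\ell_a}}.\tag{2}$$

### 2.2 Layers and free half-edges

**Definition 1 (Layer).** An automorphism σ of a graph permutes its half-edges. The *layer i* is the set of orbits of half-edges that have length i.

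The following picture explains our formula, although the proofs do not depend on it. In a cubic graph, take a vertex on a cycle of length ℓ. Then σ^ℓ permutes its three half-edges.

- If it fixes all three, the cycle carries three orbits of layer ℓ.
- If it swaps two, the cycle carries one orbit of layer ℓ and one of layer 2ℓ.
- If it rotates them, the cycle carries a single orbit of layer 3ℓ.

Edges stay within a layer. Two orbits of layer i can be joined in i ways, and an orbit can be joined to itself in εᵢ ways. Only the second case above links different layers, so the layers form independent chains r, 2r, 4r, … with r odd.

If loops and parallel edges were allowed, the joinings within a layer would be counted by the following map.

**Definition 2 (Pairing map).** For integers e and v, the linear map E_{e,v}: ℚ[Z] → ℚ sends Zᵐ to γₘ, where

$$\gamma_0=1,\qquad\gamma_1=e,\qquad\gamma_{m+1}=e\,\gamma_m+v\,m\,\gamma_{m-1}.$$

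We apply it coefficientwise to formal series whose coefficients are polynomials in Z. Equivalently,

$$E_{e,v}[\exp(sZ)]=\exp(es+vs^2/2).\tag{3}$$

On ℚ[X₁,Y₁,X₂,Y₂,…], we let E apply E_{εᵢ,i} in each variable Xᵢ and E_{0,−i} in each variable Yᵢ. These maps act on different variables, so they may be applied in any order.

The variable Xᵢ marks a free orbit of layer i. The variable Yᵢ marks a doubled orbit, and its negative weight removes parallel edges by inclusion-exclusion. To a cycle of length ℓ we attach the series

$$W_\ell(u)=\Big(\frac{1-u^2}{1+u^2}\Big)^{(1+\varepsilon_\ell)/2}\exp\Big(\sum_{j\ge1}\frac{X_{j\ell}\,u^j+Y_{j\ell}\,u^{2j}}{j}\Big),\qquad w_{\ell,d}=[u^d]\,W_\ell(u).\tag{4}$$

**Lemma 3 (Freeing the half-edges).** *For every partition λ with parts ℓ₁,…,ℓ_N, we have* $F_\lambda=E\big[\prod_aW_{\ell_a}(u_a)\big]$.

*Proof.* Put

$$s_i=\sum_{a:\ \ell_a\mid i}\ell_a\,u_a^{i/\ell_a},\qquad \tilde s_i=\sum_{a:\ \ell_a\mid i}\ell_a\,u_a^{2i/\ell_a}.$$

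The product over a of the exponentials in (4) is $\exp\sum_i(X_is_i+Y_i\tilde s_i)/i$. By (3), its image under E is the exponential of

$$\sum_{i\ge1}\Big(\frac{\varepsilon_is_i}{i}+\frac{s_i^2-\tilde s_i^2}{2i}\Big).\tag{5}$$

First fix a < b, and write L = L_{ab} and $\xi=u_a^{L/\ell_a}u_b^{L/\ell_b}$. The terms of (5) involving both cycles come from the indices i = jL. Their sum is

$$\frac{\ell_a\ell_b}{L}\sum_{j\ge1}\frac{\xi^j-\xi^{2j}}{j}=\gcd(\ell_a,\ell_b)\log(1+\xi).$$

This gives the first product in (2).

Now fix one cycle, with length ℓ and variable u. Its square terms in (5) sum to (ℓ/2) log(1+u²). Its linear terms sum to $\sum_j\varepsilon_{j\ell}u^j/j$, which is −½ log(1−u²) for odd ℓ and −log(1−u) for even ℓ.

We exponentiate and multiply by the first factor of (4). The result is $(1+u^2)^{(\ell-1)/2}$ for odd ℓ and $(1+u^2)^{\ell/2-1}(1+u)$ for even ℓ. This gives the second product in (2). ∎

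Let D_k(t₀,…,t_k) be the generating function of unlabelled graphs of maximum degree at most k, where t_d marks the vertices of degree d.

**Proposition 4.** *We have*

$$D_k=E\Big[\exp\Big(\sum_{\ell\ge1}\frac1\ell\sum_{d=0}^kt_d^{\,\ell}\,w_{\ell,d}\Big)\Big].\tag{6}$$

*Proof.* Put $V_\ell=\sum_{d\le k}t_d^\ell w_{\ell,d}$. A cycle of length ℓ whose vertices have degree d carries the weight $t_d^\ell$. By Lemma 3, the graphs of maximum degree at most k fixed by σ therefore have total weight $E[\prod_aV_{\ell_a}]$. Apply (1) to each degree sequence, and use the identity $\sum_\lambda z_\lambda^{-1}\prod_aV_{\ell_a}=\exp\sum_\ell V_\ell/\ell$. ∎

## 3 Iterative counting formula

We now express each layer as a linear map on polynomials in one variable. Fix n ≥ 1 and let R = ℚ[x]/(xⁿ⁺¹), where x marks vertices. For ℓ ≥ 1 define

$$U_\ell(Z)=\frac1\ell\Big(\frac{x^\ell Z^3}{6}-\frac{x^{2\ell}Z^2}{2}-(1+\varepsilon_\ell)\,x^\ell Z+x^{\ell/3}Z\Big),$$

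where the last term is present only when 3 divides ℓ. Put

$$M_\ell(m)=E_{\varepsilon_\ell,\ell}\big[Z^m\exp U_\ell(Z)\big]\in R.$$

**Theorem 5 (Counting formula for cubic graphs).** *Let φ_ℓ: R[X] → R[X] be the R-linear map defined by*

$$\varphi_\ell[X^m]=\sum_{j=0}^{\lfloor n/\ell\rfloor}\frac1{j!}\Big(\frac{x^\ell}{2\ell}\Big)^jM_\ell(m+j)\,X^j.\tag{7}$$

*For odd r ≤ 3n, let h be the largest integer with 2ʰr ≤ 3n, and put*

$$C_r=\varphi_{2^hr}\circ\dots\circ\varphi_{2r}\circ\varphi_r\,[1].$$

*Then C_r belongs to R, and*

$$\sum_{i=0}^nc_i\,x^i=\prod_{r\le3n,\ r\text{ odd}}C_r\qquad\text{in }R.$$

**Remark 6.** Only the exponent of X passes from one layer to the next. It records the number of free orbits that the next layer receives. By linearity, all cycle types with the same size and exponent so far are treated together, which is what makes the computation polynomial.

We give an example before the proof.

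**Example.** Take n = 4. The chains starting at 5, 7, 9 and 11 contribute 1. The chains (1,2,4,8) and (3,6,12) give

$$C_1=1-\tfrac13x^2+\tfrac59x^4,\qquad C_3=1+\tfrac13x^2+\tfrac59x^4.$$

Their product modulo x⁵ is 1 + x⁴, which counts the empty graph and K₄. The intermediate polynomials are listed in the appendix.

*Proof of Theorem 5.* Expanding (4) to order u³ gives

$$w_{\ell,3}=\frac{X_\ell^3}6+\frac{X_\ell X_{2\ell}}2+\frac{X_{3\ell}}3+X_\ell Y_\ell-(1+\varepsilon_\ell)X_\ell.$$

Setting t₃ = x and t₀ = t₁ = t₂ = 0 in (6), we obtain

$$\sum_ic_ix^i=E\Big[\prod_{\ell\ge1}\exp\big(x^\ell w_{\ell,3}/\ell\big)\Big].$$

*Separating the chains.* The variable Y_ℓ occurs only in the factor exp(x^ℓX_ℓY_ℓ/ℓ). By (3), applying E_{0,−ℓ} in Y_ℓ turns this factor into exp(−x^{2ℓ}X_ℓ²/(2ℓ)).

The term x^ℓX_{3ℓ}/(3ℓ) involves no other variable than X_{3ℓ}, so we move it from the factor of index ℓ to the factor of index 3ℓ. This yields

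$$\sum_ic_ix^i=E\Big[\prod_{\ell\ge1}T_\ell\Big],\qquad T_\ell=\exp\Big(U_\ell(X_\ell)+\frac{x^\ell}{2\ell}X_\ell X_{2\ell}\Big).\tag{8}$$

Modulo xⁿ⁺¹ we have T_ℓ = 1 for ℓ > 3n. Factors whose indices have different odd parts share no variable Xᵢ. Hence (8) is the product, over odd r ≤ 3n, of $E[T_rT_{2r}\cdots T_{2^hr}]$.

*Induction along a chain.* Expanding the second term in the exponent of T_ℓ shows that, for every P ∈ R[X],

$$E_{\varepsilon_\ell,\ell}\big[P(X_\ell)\,T_\ell\big]=\varphi_\ell[P]\,(X_{2\ell}),\tag{9}$$

where the map on the left acts on X_ℓ only.

The variable X_ℓ occurs in none of T_{2ℓ}, T_{4ℓ}, …. We may therefore start from P = 1 and apply (9) for ℓ = r, 2r, …, 2ʰr in turn. By induction on i, eliminating $X_r,\dots,X_{2^ir}$ leaves

$$\big(\varphi_{2^ir}\circ\dots\circ\varphi_r[1]\big)(X_{2^{i+1}r})\cdot T_{2^{i+1}r}\cdots T_{2^hr}.$$

For i = h this is C_r. Since 2ʰr > 3n/2 > n, the last application of (7) has only the term j = 0. So C_r lies in R and equals $E[T_r\cdots T_{2^hr}]$. ∎

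## 4 Counting algorithms

We first count arithmetic operations on coefficients. The theorems then give the cost in bit operations. We use the fact that two polynomials of degree N over any ring can be multiplied with O(N log N log log N) operations [2]. By Kronecker substitution, the same holds for bivariate polynomials whose two degree bounds have product O(N).

### 4.1 Precomputing the linear maps

The input of φ_ℓ is either 1 or an output of φ_{ℓ/2}, so its degree is at most 2n/ℓ. Thus (7) needs M_ℓ(m) only for m ≤ 3n/ℓ.

**Lemma 7 (Precomputation).** *For ℓ ≤ 3n, the series M_ℓ(m) with m ≤ 3n/ℓ can be computed with Õ(n²/ℓ²) operations.*

*Proof.* Put y = x^{ℓ/3} if 3 divides ℓ, and y = x^ℓ otherwise. Then U_ℓ is a polynomial in y and Z with at most four terms. Each term is divisible by y and has degree at most 3 in Z. Hence

$$\exp U_\ell=\sum_iA_i(Z)\,y^i,\qquad\deg A_i\le3i,$$

and only the indices i ≤ 3n/ℓ matter.

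The identity ∂_y exp U_ℓ = (∂_yU_ℓ) exp U_ℓ gives iAᵢ in terms of at most four earlier polynomials. All the Aᵢ are thus obtained with O(n²/ℓ²) operations.

Next, with γ the sequence of Definition 2 for (e,v) = (ε_ℓ,ℓ),

$$[y^i]\,M_\ell(m)=\sum_j\gamma_{m+j}\,[Z^j]A_i.$$

For fixed i, these numbers are coefficients of the single product $A_i(Z^{-1})\sum_{j\le12n/\ell}\gamma_jZ^j$. There are O(n/ℓ) such products, each of length O(n/ℓ). ∎

### 4.2 Cubic graphs

**Proposition 8 (Cost of one layer).** *Let ℓ ≤ 3n and let P ∈ R[X] have degree at most 2n/ℓ. After the precomputation, φ_ℓ[P] can be computed with Õ(n²/ℓ) operations.*

*Proof.* Write P = ∑ PₘXᵐ. By (7),

$$[X^j]\,\varphi_\ell[P]=\frac1{j!}\Big(\frac{x^\ell}{2\ell}\Big)^j\sum_mP_m\,M_\ell(m+j).$$

The last sum is the coefficient of Zʲ in $P(Z^{-1})\sum_{m\le3n/\ell}M_\ell(m)Z^m$. This is one bivariate product, of degree O(n) in x and length O(n/ℓ) in Z. ∎

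**Algorithm 1** (computing c₀,…,cₙ)

```
C ← 1
for each odd r ≤ 3n:
    P ← 1;  ℓ ← r
    while ℓ ≤ 3n:
        P ← φ_ℓ[P];  ℓ ← 2ℓ
    C ← C·P mod x^(n+1)
return C
```

**Theorem 9 (Pak's conjecture for k = 3).** *The numbers c₀,…,cₙ can be computed with Õ(n²) arithmetic operations, and with Õ(n³) bit operations.*

*Proof.* Algorithm 1 is correct by Theorem 5. It visits each ℓ ≤ 3n once. By Lemma 7 and Proposition 8, these visits cost ∑_ℓ Õ(n²/ℓ) = Õ(n²) operations. The O(n) products in R also cost Õ(n²).

The algorithm divides only by integers whose prime factors are at most 3n. It can therefore be run modulo any prime larger than 3n.

A cubic graph is determined by listing three neighbours for each vertex, so cᵢ ≤ n³ⁿ for i ≤ n. It suffices to run the algorithm modulo the first 3n primes above 3n, each of which has O(log n) bits. This takes Õ(n³) bit operations. Chinese remaindering then recovers each cᵢ with Õ(n²) further bit operations. ∎

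### 4.3 Degree sequences and larger degrees

For larger degrees, the chains become grids, with one dimension for each prime less than k.

**Theorem 10 (Bounded degree).** *Fix k ≥ 3 and let κ be the number of primes less than k. The numbers of unlabelled graphs with at most n vertices and maximum degree at most k, for all degree sequences, can be computed in time exp(O_k(log^κ n)). The same holds for connected graphs. For k = 3 the time is polynomial.*

*Proof.* We evaluate (6) modulo the terms of total degree greater than n in t₀,…,t_k.

*Separating the grids.* Give X_{jℓ} weight j and Y_{jℓ} weight 2j. By (4), each monomial of w_{ℓ,d} has weight at most d. For d ≤ k, it follows that only indices jℓ with j < k occur, except in the single term X_{kℓ}/k of w_{ℓ,k}.

As in Section 3, we move that term to the factor of index kℓ. We get $D_k=E[\prod_\ell T_\ell]$, where T_ℓ involves only the variables X_{jℓ} and Y_{jℓ} with 1 ≤ j < k, and T_ℓ = 1 for ℓ > kn.

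Write each index as rb, where the prime factors of b are less than k and those of r are at least k. All indices occurring in one T_ℓ have the same r. So D_k is a product of at most kn factors, one for each r.

*Iterating within a grid.* Fix r, start from 1, and visit the indices ℓ = rb ≤ k²n in increasing order. At index ℓ, multiply by T_ℓ and apply the pairing maps in X_ℓ and Y_ℓ. This is valid because these two variables occur in no later factor.

During this step, every variable present has an index rb′ in [ℓ, kℓ). There are O_k(log^{κ−1} n) choices for the odd part of b′, and then O_k(1) choices for its power of 2. So O_k(log^{κ−1} n) variables are present.

Each monomial in the exponent of (6) has degree at most k in the variables Xᵢ and Yᵢ, and positive degree in the t_d. Our polynomials therefore have degree at most kn in the Xᵢ and Yᵢ. They have at most

$$(n+1)^{k+1}(kn+1)^{O_k(\log^{\kappa-1}n)}=\exp\big(O_k(\log^\kappa n)\big)$$

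terms, and each step takes a number of operations polynomial in this quantity.

The counts are at most (n+1)^{kn}, and no denominator has a prime factor above kn. As in Theorem 9, we work modulo the first kn primes above kn.

*Connected graphs.* A graph is a multiset of connected graphs. The generating function of the connected ones is therefore

$$\sum_{j\ge1}\frac{\mu(j)}j\log D_k(t_0^j,\dots,t_k^j),$$

where μ is the Möbius function [8]. It is obtained from D_k in polynomial time. ∎

### 4.4 All graphs

Without a degree bound, any two cycles of σ interact, so we need different layers. For a prime p, *layer p* now consists of the cycles whose length has largest prime factor p. *Layer 1* consists of the fixed points.

Let gₙ be the number of unlabelled graphs on n vertices. Setting every u_a to 1 in (2) and using (1) gives $g_n=\sum_{|\lambda|=n}\omega(\lambda)$, where

$$\omega(\lambda)=z_\lambda^{-1}\;2^{\sum_a\lfloor\ell_a/2\rfloor+\sum_{a<b}\gcd(\ell_a,\ell_b)}.$$

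For partitions λ and ρ, let ⟨λ,ρ⟩ be the sum of gcd(a,b) over all parts a of λ and b of ρ, with multiplicity. If λ and ρ have no part size in common, then

$$\omega(\lambda\cup\rho)=\omega(\lambda)\,\omega(\rho)\,2^{\langle\lambda,\rho\rangle}.\tag{10}$$

A partition ν is encoded by the monomial $Z_\nu=\prod_{a\in\nu}Z_a$. Let ν^{(p)} be obtained by removing all factors p from each part of ν, and put ν^{(1)} = ν. For p prime or p = 1, define an R-linear map on R[Z₁,Z₂,…] by

$$\psi_p[Z_\nu]=\sum_\rho\omega(\rho)\,2^{\langle\nu,\rho\rangle}\,x^{|\rho|}\,Z_{(\nu\cup\rho)^{(p)}}.$$

The sum runs over the partitions ρ with all parts in layer p, including the empty one.

**Proposition 11 (Generating function of all graphs).** *Apply to the polynomial 1 the maps ψ_p for the primes p ≤ n in decreasing order, then ψ₁, and set every Z_a to 1. The result is* $\sum_{i\le n}g_ix^i$.

*Proof.* We claim that the input of ψ_p is

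$$\sum_\lambda\omega(\lambda)\,x^{|\lambda|}\,Z_{\lambda'}.\tag{11}$$

Here λ runs over the partitions in which every part has a prime factor larger than p, and λ′ is obtained by removing all such prime factors from each part.

The claim holds for the first map, since only the empty partition survives in R. Suppose it holds for p, and let ρ have all its parts in layer p. No part of ρ has a prime factor larger than p. Hence ρ has no part size in common with λ, and ⟨λ′,ρ⟩ = ⟨λ,ρ⟩.

By (10), applying ψ_p to (11) gives the corresponding sum for the next layer. After ψ₁, every partition of size at most n appears exactly once. ∎

An integer is *p-smooth* if it has no prime factor larger than p. Let S(m,p) be the number of partitions of size at most m into p-smooth parts, and put Λ = √(log n log log n).

**Lemma 12 (Number of monomials).** *Uniformly over primes p ≤ n,*

$$\log S(n/p,p)\le\sqrt n\;e^{-(1/2-o(1))\Lambda}.$$

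*Proof.* Put m = n/p. There are exp(O(√m)) partitions of size at most m, which proves the bound when p ≥ e^Λ. Assume now that p < e^Λ, so that log m = (1−o(1)) log n.

We use Rankin's method [12]. Let 0 < η ≤ 1/2 and θ = 1−η. For v > 0,

$$-\log(1-e^{-v})\le\log(1+1/v)\le v^{-\theta}/\theta\le2v^{-\theta}.$$

For any β > 0 we have $S(m,p)\le e^{\beta m}\prod_b(1-e^{-\beta b})^{-1}$, the product running over the p-smooth integers b. Hence

$$\log S(m,p)\le\beta m+2\beta^{-\theta}\zeta,\qquad\zeta=\prod_{q\le p,\ q\text{ prime}}(1-q^{-\theta})^{-1}.$$

Choose β = m^{−1/(1+θ)}. Since θ/(1+θ) ≤ 1/2 − η/4, we get

$$\log S(m,p)\le3\,\zeta\,m^{1/2-\eta/4}.\tag{12}$$

For large n, put

$$\alpha=\log\frac{\sqrt{\log n}}{\log\log n}=\big(\tfrac12-o(1)\big)\log\log n,\qquad\eta=\min\Big(\frac12,\frac{\alpha}{\log p}\Big).$$

Mertens' estimate $\sum_{q\le n}1/q=O(\log\log n)$, where q runs over primes, gives

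$$\log\zeta=O\Big(p^\eta\sum_{q\le p}1/q\Big)=O\big(\sqrt{\log n}\big)=o(\Lambda).$$

If η = 1/2, then (12) is at most n^{3/8+o(1)}, which suffices. Otherwise, (12) is at most

$$\sqrt n\,\exp\Big(o(\Lambda)-\frac{\log p}2-\frac{\alpha\log m}{4\log p}\Big).$$

By the arithmetic-geometric mean inequality, the two subtracted terms sum to at least $\sqrt{(\alpha\log m)/2}=(1/2-o(1))\Lambda$. ∎

**Theorem 13 (Counting all unlabelled graphs).** *The numbers g₀,…,gₙ can be computed in time* $\exp\big(\sqrt n\,e^{-(1/2-o(1))\Lambda}\big)$.

*Proof.* We follow Proposition 11, collecting equal monomials after each map.

Let p be prime. In (11), each part of λ has been divided by at least one prime larger than p. So λ′ has size at most n/p and its parts are p-smooth. The input of ψ_p thus has at most S(n/p,p) monomials Z_ν.

If ρ has all its parts in layer p and |ρ| ≤ n, dividing each part by p gives a partition counted by S(n/p,p). So there are at most S(n/p,p) choices for ρ, and they can be listed with polynomial work each. Applying ψ_p therefore takes n^{O(1)}S(n/p,p)² operations.

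The input of ψ₁ involves only Z₁, so this last map has polynomial cost. Every coefficient of the successive polynomials, multiplied by n!, is an integer with O(n²) bits. Lemma 12 completes the proof. ∎

## 5 Conclusion

The layer-by-layer method of [5] does not require the counted objects to have layers of their own. For cubic graphs, the layers come from the automorphisms in Burnside's lemma, and the first open case of Pak's conjecture follows.

Degree 3 is special because a rotation of three half-edges uses up all the half-edges of its vertex, and so links no two layers. In degree 4, the polynomial w_{ℓ,4} contains both X_ℓ²X_{2ℓ} and X_ℓX_{3ℓ}. The layers then form a two-dimensional grid, and our iteration carries about log n variables at once. Whether this can be avoided is the next question raised by Pak's conjecture.

Theorem 13 counts graphs by vertices only. When edges are marked too, the interaction of two cycles depends on their least common multiple, which our maps do not retain. It would be interesting to reach time exp(o(√n)) for that refinement.

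## Appendix: iterating φ (an example)

Let n = 4, so that all computations are modulo x⁵. Each row gives the polynomial obtained after applying φ_ℓ, starting from 1 at the head of each chain.

| Chain | ℓ | Result |
|---|---|---|
| r = 1 | 1 | $1+\big(\frac{X^2}8-\frac X4-\frac7{24}\big)x^2+\big(\frac{X^4}{128}-\frac{X^3}{96}-\frac{25X^2}{192}+\frac{13X}{96}+\frac{217}{1152}\big)x^4$ |
| | 2 | $1+\big(\frac X4-\frac7{12}\big)x^2+\big(\frac{3X^2}{32}-\frac{13X}{48}+\frac{55}{288}\big)x^4$ |
| | 4 | $1-\frac13x^2+\big(\frac X8+\frac{31}{72}\big)x^4$ |
| | 8 | $1-\frac13x^2+\frac59x^4=C_1$ |
| r = 3 | 3 | $1+\frac16x^2+\big(\frac X6+\frac{13}{72}\big)x^4$ |
| | 6 | $1+\frac13x^2+\frac{17}{36}x^4$ |
| | 12 | $1+\frac13x^2+\frac59x^4=C_3$ |

In the product C₁C₃, the coefficient of x² is 0 and the coefficient of x⁴ is 5/9 + 5/9 − 1/9 = 1.
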